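\documentclass[a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}

\title{\bf Wild skeleta of superelliptic curves:\\ finitely many invariants for all exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Helminck showed that finitely many tropical invariants of $f(x)$ determine the skeleton of $y^n=f(x)$ for all $n$ prime to the residue characteristic $p$. In this paper we treat all $n$. We first prove that the stable reductions of these infinitely many curves are determined by the differences of the roots and critical points of $f$, each known to a relative precision that does not depend on $n$. We then obtain one finite set of invariants whose leading terms determine all of these reductions. Their valuations determine the skeleta if $p>\deg f$, but we show that in general no finite set of valuations does. Finally, we give closed formulas in Witt vectors for the skeleton and for the components of the reduction.
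\end{abstract}

\section{Introduction}

Let $K$ be a complete algebraically closed non-archimedean field of characteristic zero, with valuation ring $R$ and residue field $k$ of characteristic $p>0$. The minimal skeleton of an elliptic curve over $K$ can be read off from one number, the valuation of its $j$-invariant. Helminck \cite{Hel} extended this to the curves
\[
X_n(f):\quad y^n=f(x)
\]
with $f$ separable. The valuations of finitely many invariants recover the tree spanned by the roots of $f$, and this tree gives the skeleton of $X_n(f)$ for every $n$ prime to $p$. One finite list thus serves infinitely many curves of unbounded genus. It is suggested in \cite[Section 3.2]{Hel} that modified invariants might cover the exponents divisible by $p$. Our aim is to find these invariants.

If $p$ divides $n$, then the reduction has components away from the tree of roots, and each further factor $p$ brings new ones. No fixed precision in the roots suffices for all $n$, see Remark \ref{RootsAlone}. The missing information turns out to lie in the critical points.

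We allow arbitrary multiplicities, so $f=\prod_{j=1}^d(x-\alpha_j)^{m_j}$. We call $f$ and $g$ \emph{congruent of level $c$} if the roots and critical points of $f$ can be matched with those of $g$, with multiplicities, so that corresponding differences agree up to a factor in $1+p^cR$. Our first main theorem is the following.

\begin{theorem}\label{Main1}
Suppose that $f$ and $g$ are congruent of level $\lfloor\log_p2d\rfloor+3$. Then $X_n(f)$ and $X_n(g)$ have the same reduction type for every $n\geq2$.
\end{theorem}

The reduction type includes the edge lengths, the residue curves and the points where they are glued. In particular, the stable reductions are isomorphic as curves over $k$.

For monic separable polynomials of degree $d\geq 2$, we symmetrize these differences in Section \ref{SecInv}. This gives a finite set of polynomials in the coefficients, the \emph{critical invariants}, which depends only on $d$. The \emph{leading term of level $c$} of an element of $K$ is its class modulo multiplication by $1+p^cR$.

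\begin{theorem}\label{Main2}
Let $f$ range over the monic separable polynomials of degree $d\geq2$.
\begin{enumerate}
\item The leading terms of level $d!\,(d-1)!\,(\lfloor\log_p2d\rfloor+3)$ of the critical invariants determine the reduction type of $X_n(f)$ for every $n$.
\item If $p>d$, then their valuations determine the minimal weighted metric graph of $X_n(f)$ for every $n$.
\item Let $d=pm$ with $m>p$ and $p\nmid m$. Then there is no finite set of polynomials in the coefficients of $f$ whose valuations determine the minimal weighted metric graph of $X_n(f)$ for every $n$.
\end{enumerate}
\end{theorem}

The tame theorem is therefore false as it stands for wild exponents, and it becomes true once valuations are refined to leading terms. We do not determine the exact set of degrees for which valuations suffice, and we do not claim that the levels are optimal.

The proofs use the radii of the disks on which $f$ has a $q$-th root, where $q=p^l$. These radii determine the skeleton, see Proposition \ref{Skeleton}. We also compute them. Let $\zeta$ be a primitive $q$-th root of unity, and write $[\,\cdot\,]$ for Teichm\"uller representatives in the ring $W_l$ of Witt vectors of length $l$.

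\begin{theorem}\label{Main3}
Let $q=p^l>1$, let $L$ be a complete algebraically closed extension of $K$, and let $a\in L$ be distinct from the $\alpha_j$. Choose $\gamma_j$ with $\gamma_j^q=(\alpha_j-a)^{-1}$ and set
\[
T_i=(T_{i,0},\dots,T_{i,l-1})=\frac{\sum_j m_j[\gamma_j]^i}{[\zeta]-1}\in W_l(L).
\]
Then the largest open disk around $a$ on which $f$ is the $q$-th power of a unit has radius
\[
\min\big\{\,|\alpha_j-a|,\ |T_{i,s}|^{-q/(ip^s)}\ :\ 1\le i,j\le d,\ 0\le s<l\,\big\}.
\]
\end{theorem}

Witt vectors of the same shape give equations for all components of the reduction, see Proposition \ref{Components}.

The paper is organized as follows. In Section \ref{Sec2} we define the critical invariants and show that they recover the configuration of roots and critical points. In Section \ref{Sec3} we reconstruct the skeleton and prove Theorems \ref{Main1} and \ref{Main2}. The estimate that makes everything independent of $n$ is Lemma \ref{Primitive}. In Section \ref{Sec4} we prove Theorem \ref{Main3} and give examples.

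\subsection{Connections to the existing literature}

The tame reduction of superelliptic curves is described in terms of the roots in \cite{BW} and \cite{DDMM}. Criteria in terms of invariants are given in \cite{Liu} for genus two in every residue characteristic, in \cite{HEK} for Picard curves, and in \cite{CL} for hyperelliptic curves in odd residue characteristic. Our symmetrization follows \cite{Hel}. See \cite{Der} for tropical invariants of general permutation groups.

In the wild case, Coleman and McCallum \cite{CM} treat cyclic covers with three branch points. For $n=p$ there is the monodromy polynomial of Lehr and Matignon \cite{LM}, and for $n=p=2$ there are the methods of \cite{FY} and \cite{GP}. Arzdorf and Wewers \cite{AW} construct semistable models of general covers one prime step at a time. That the zeros of $df/f$ attract the new components high up in a $\mathbf Z_p$-tower is visible in \cite{CM}, and it is the basis of Lepage's work \cite{Lep}. Theorem \ref{Main1} treats all layers at once, with a bound that does not deteriorate when roots or critical points collide.

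We use the different function of Cohen, Temkin and Trushin \cite{CTT}. Its relation to splitting radii is known, see \cite{Tem}, and we include the case we need. The maps in Lemma \ref{Matching} are modelled on Halupczok's risometries \cite{Hal}. Witt vectors were used to study exponentials of polynomials by Matsuda \cite{Mat}, Pulita \cite{Pul} and Richard \cite{Ric}. Theorem \ref{Main3} is a counterpart for roots of rational functions, and it rests on two descriptions of quotients of $A_{\inf}$ from \cite{BMS}.

\subsection{Notation and terminology}

\begin{itemize}
\item $f=\prod_{j=1}^d(x-\alpha_j)^{m_j}$, where the $\alpha_j\in K$ are distinct and the $m_j$ are nonzero integers with greatest common divisor $1$. We call all the $\alpha_j$ roots. We write $X_n=X_n(f)$ for the smooth proper curve.
\item $n_0$ is the prime-to-$p$ part of $n$. The letters $q$ and $Q$ denote powers of $p$, including $1$.
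\item Skeleta and metrized complexes are as in \cite{ABBR}. Two curves have the same \emph{reduction type} if they have skeleta whose metrized complexes are isomorphic. Remembering only the genera of the residue curves gives the \emph{weighted metric graph}.
\item Type-$2$ points $\xi$ of $\mathbf P^{1,\mathrm{an}}$ are identified with closed disks $\mathbf B(b,r)$. A \emph{generic point} of $\xi$ is an element $a$ of a complete algebraically closed extension $L$ of $K$ that lies over $\xi$. The \emph{generic disk} is the open disk $|x-a|<r$ over $L$. It contains no point of $K$.
\item For a tangent direction $v$ at $\xi$, we write $\partial_v$ for the outgoing slope and $m_v=-\partial_v\log|f|$. If $v$ does not point towards $\infty$, then $m_v$ is the sum of the $m_j$ with $\alpha_j$ in the direction $v$.
\item For a power series $u=\sum u_it^i$ we set $\|u\|_\rho=\sup|u_i|\rho^i$. Suppose that $u_0=1$. We call $u$ \emph{integral} if $\|u\|_1\le1$, and \emph{overconvergent} if $\|u\|_\rho\le1$ for some $\rho>1$. Both kinds of series form groups under multiplication.
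\end{itemize}

\section{Critical configurations and their invariants}\label{Sec2}

In this section we enlarge the set of roots by the critical points, and we recover the resulting configuration from symmetric functions.

\subsection{Critical configurations}

\begin{mydef}{\bf[Congruent functions]}
Let $\Theta(f)\subset K$ be the set of zeros and poles of $f'/f$, and let $c\ge1$ be an integer. We say that $f$ and $g$ are congruent of level $c$ if there is a bijection $\theta\mapsto\theta^*$ from $\Theta(f)$ to $\Theta(g)$ that preserves the orders of the functions and of their logarithmic derivatives, such that
\[
\frac{\theta_i^*-\theta_j^*}{\theta_i-\theta_j}\in1+p^cR\qquad\text{for all }\theta_i\ne\theta_j\text{ in }\Theta(f).
\]
\end{mydef}

\begin{lemma}\label{Matching}
An isometry $\theta\mapsto\theta^*$ between finite subsets of $K$ extends to an isometric bijection $\psi$ of $K$. If it is a congruence of level $c$, then we can arrange that
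\begin{equation}\label{Riso}
|\psi(a)-\psi(b)-(a-b)|\le|p|^c|a-b|\qquad\text{for all }a,b\in K.
\end{equation}
\end{lemma}

\begin{proof}
For the first statement, we can assume by induction that all points but one point $\theta$ are fixed. Let $\rho$ be the distance from $\theta$ to the others. The open disks of radius $\rho$ around $\theta$ and $\theta^*$ are equal or at distance $\rho$. We translate inside this disk, or we exchange the two disks by translations, and we fix everything else.

For the second statement, number the points. Let $i(a)$ be the least index of a point nearest to $a$, and set $\psi(a)=a-\theta_{i(a)}+\theta^*_{i(a)}$. If $i(a)=i(b)$, then (\ref{Riso}) is trivial. Otherwise $a$ and $b$ do not have the same distances to all the $\theta_i$, so $|a-\theta_{i(a)}|$ and $|b-\theta_{i(b)}|$ are at most $|a-b|$. Hence $|\theta_{i(a)}-\theta_{i(b)}|\le|a-b|$, and (\ref{Riso}) follows. In particular $\psi$ is an isometry. It therefore preserves $i(a)$, and the same construction for the $\theta_i^*$ gives its inverse.
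\end{proof}

An isometric bijection of $K$ permutes the disks of each radius. It thus acts on type-$2$ points, on tangent directions and on finite subtrees of $\mathbf P^{1,\mathrm{an}}$, preserving lengths.

\subsection{Critical invariants}\label{SecInv}

Let $f$ be monic and separable of degree $d$. Let $\theta_1,\dots,\theta_d$ be its roots, and let $\theta_{d+1},\dots,\theta_{2d-1}$ be the roots of $f'$ with multiplicity. The group $G=S_d\times S_{d-1}$ permutes these labels.

\begin{mydef}{\bf[Critical invariants]}
The critical invariants $I_\nu(f)$ are the coefficients of
\[
\prod_{\sigma\in G}\Big(1+\sum_{i\ne j}(\theta_{\sigma(i)}-\theta_{\sigma(j)})Y_{ij}\Big)=\sum_\nu I_\nu(f)\,Y^\nu .
\]
\end{mydef}

They are polynomials over $\mathbf Q$ in the coefficients of $f$, and they are invariant under translations of $x$.

\begin{prop}\label{Separation}
Let $f$ and $g$ be monic and separable of degree $d$.
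\begin{enumerate}
\item If all $I_\nu(f)$ and $I_\nu(g)$ have the same leading terms of level $c|G|$, then $f$ and $g$ are congruent of level $c$.
\item If they have the same valuations, then there is an isometry $\Theta(f)\to\Theta(g)$ that matches roots with roots and critical points with critical points, with multiplicities.
\end{enumerate}
\end{prop}

\begin{proof}
For $e=(i,j)$ write $u_e=\theta_i-\theta_j$, and define $u^*_e$ in the same way for $g$. By symmetry we can assume that $E=\{e:u_e\ne0\}$ is at least as large as the corresponding set for $g$. Substitute $Y_e=Z_e/u_e$ for $e\in E$ and $Y_e=0$ otherwise. The two generating polynomials become polynomials $P$ and $P^*$ in the $Z_e$. One factor of $P$ is $1+\sum Z_e$. The factors of $P^*$ are the forms $1+\sum\lambda_eZ_e$ with $\lambda_e=u^*_{\sigma(e)}/u_e$.

(1) For the Gauss norm we have $\|P-P^*\|\le|p|^{c|G|}\|P^*\|$. Fix $e_0\in E$ and substitute $Z_{e_0}=-1-\sum_{e\ne e_0}Z_e$. This kills $P$ and does not increase norms. The Gauss norm is multiplicative, so the norm of some factor of $P^*$ is multiplied by at most $|p|^c$. For this factor, $|1-\lambda_{e_0}|$ and all $|\lambda_e-\lambda_{e_0}|$ are at most $|p|^c\max(1,\max_e|\lambda_e|)$. Hence $\lambda_e\in1+p^cR$ for all $e\in E$.

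(2) Homogenize with a variable $Z_0$. The scaled reductions of $P$ and $P^*$ have the same Newton polytope. It is the Minkowski sum of the polytopes of the reduced factors, which are faces of the standard simplex. For a set $A$ of vertices of the simplex, the minimum of $\sum_{e\in A}z_e$ on this polytope is the number of summands with all vertices in $A$. By M\"obius inversion the polytope determines its summands. The whole simplex is a summand for $P$, so some factor of $P^*$ has $|\lambda_e|=1$ for all $e\in E$.

In both cases $u^*_{\sigma(e)}\ne0$ for $e\in E$. By the choice of $E$, it vanishes for $e\notin E$. Thus $\sigma$ respects coincidences of critical points and gives the required bijection.
\end{proof}

\section{The wild reduction type of superelliptic curves}\label{Sec3}

In this section we express the skeleton of $X_n$ through functions on $\mathbf P^{1,\mathrm{an}}$, and we compare these functions for congruent $f$ and $g$. The genus of $X_n$ depends only on $n$ and the $m_j$. In genus zero there is nothing to prove.

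\subsection{Depth functions}

For $a\in L$ distinct from the roots, set
\[
F_a(t)=\frac{f(a+t)}{f(a)}=\prod_j(1-\beta_jt)^{m_j},\qquad\beta_j=\frac1{\alpha_j-a}.
\]
We write $F_a^{1/q}$ for the formal root with constant term $1$. Its coefficients are rational functions of $a$ over $K$, with poles only at the roots. The function $f$ is the $q$-th power of a unit on $|x-a|<\rho$ exactly when $\|F_a^{1/q}\|_\rho\le1$. Let $\rho_q(a)$ be the largest such $\rho$.

\begin{mydef}{\bf[Depth]}
Let $\xi=\mathbf B(b,r)$ have generic point $a$. We set
\[
\delta_q(\xi)=\max\big(0,\log(r/\rho_q(a))\big),\qquad\omega(\xi)=r\,|f'(a)/f(a)|.
\]
For fixed $n$, we let $q(\xi)$ be the largest $q$ dividing $n$ with $\delta_q(\xi)=0$.
\end{mydef}

\begin{rem}\label{Transfer}
Suppose that $\delta_q(\xi)=0$. The linear coefficient of $F_a^{1/q}$ shows that $\omega(\xi)\le|q|$. If moreover $\mathbf B(b,r)$ contains no root, then $\|F_b^{1/q}\|_r\le1$, by the maximum principle applied to each coefficient.
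\end{rem}

Let $C_n(\xi)$ be the disjoint union of the residue curves at the points of $X_n^{\mathrm{an}}$ over $\xi$. It has an action of $\mu_n$ and a map of degree $n$ to $\mathbf P^1_k$.

\begin{lemma}\label{Residue}
Let $q=q(\xi)$. Then $C_{n_0q}(\xi)\to\mathbf P^1_k$ is generically \'etale, and $C_n(\xi)\to C_{n_0q}(\xi)$ is purely inseparable.
\end{lemma}

\begin{proof}
Take a finite morphism of semistable models in which $\xi$ is a vertex, and extend scalars to $L$. The generic disk is the formal fiber of a point $\bar a$ that is not defined over $k$. The components of its preimage are the formal fibers of the points of $C_n(\xi)$ over $\bar a$. These points are smooth, so the components are open disks.

The number of components is the largest divisor $n'$ of $n$ such that $f$ is an $n'$-th power on the generic disk, which is $n_0q$. So $C_n(\xi)$ has separable degree $n_0q$, and the same holds for $C_{n_0q}(\xi)$.
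\end{proof}

In particular, $C_n(\xi)$ and its $\mu_n$-action are recovered from $C_{n_0q}(\xi)$ by taking roots of order $n/(n_0q)$ of all functions.

\subsection{Reconstructing the skeleton}\label{SecReconstruct}

Let $N(\xi)$ be the number of points of $X_n^{\mathrm{an}}$ over $\xi$, and let $g(\xi)$ be their common genus. For a tangent direction $v$, let $N(v)$ be the number of tangent directions over it.

The minimal skeleton of $X_n$ is stable under $\mu_n$, so it is the preimage of a finite tree. Let $\Gamma$ be any finite tree with type-$2$ vertices that contains this tree. Its preimage is again a skeleton. After subdividing, $N$ is constant on each open edge $e$, and the $N(e)$ edges over $e$ have length $\ell(e)N(e)/n$. As in \cite[Section 3.1]{Hel}, a lift of the tree $\Gamma$ identifies the skeleton with
\begin{equation}\label{Graph}
(\Gamma\times\mathbf Z/n\mathbf Z)/\sim,\qquad(\xi,i)\sim(\xi,j)\iff i\equiv j\bmod N(\xi).
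\end{equation}
It remains to find $N$ and $g$. With $\varphi$ denoting Euler's function, set
\[
\Delta=n_0\sum_{q\mid n}\varphi(q)\,\delta_q .
\]

\begin{prop}\label{Skeleton}
The functions $\delta_q$ are piecewise linear on segments. For a direction $v$ at a type-$2$ point $\xi$, let $q_v$ be the largest $q\mid n$ such that $\delta_q$ vanishes on an initial segment of $v$. Then
\begin{gather*}
N(v)=\gcd(n_0,m_v)\,q_v,\qquad N(\xi)=\gcd_v N(v),\\
N(\xi)\,(2g(\xi)-2)=-2n+\sum_v\big(n-N(v)+\partial_v\Delta\big).
\end{gather*}
\end{prop}

\begin{proof}
We use three facts from \cite{CTT} about the different function $\mathfrak d$ of $X_n\to\mathbf P^1$. Let $y$ lie over $\xi=\mathbf B(b,r)$. First, $\log\mathfrak d$ is piecewise linear on segments. Second, if $s$ is a function with $|s(y)|=1$ whose reduction is separating, then $\mathfrak d(y)=|dx/ds|(y)/r$ (Corollary 2.4.6). Third, with $n_y$ and $n_w$ the local degrees, we have (Theorem 4.5.4)
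\begin{equation}\label{RH}
2g(\xi)-2+2n_y=\sum_w\big(-\partial_w\log\mathfrak d+n_w-1\big),
\end{equation}
where $w$ runs over the tangent directions at $y$.

We claim that $-\log\mathfrak d(y)=\Delta(\xi)/n$. Let $P\in X_n(L)$ lie over $y$ and over a generic point $a$. Then $z=s-s(P)$ identifies the component of $P$ over the generic disk with the open unit disk. For all but finitely many $\rho<r$, the preimage of $|x-a|\le\rho$ has
\[
\nu(\rho)=n_0\sum_{q\mid n,\ \rho<\rho_q(a)}\varphi(q)
\]
components. The one containing $P$ is a disk $|z|\le\sigma$, mapping with degree $n/\nu(\rho)$. Hence $d\log\sigma=(\nu(\rho)/n)\,d\log\rho$. For small $\rho$ we have $\rho=|dx/ds|(P)\cdot\sigma$, and $\sigma\to1$ as $\rho\to r$. Therefore
\[
-\log\mathfrak d(y)=\int_0^r\Big(1-\frac{\nu(\rho)}n\Big)\frac{d\rho}\rho=\frac{\Delta(\xi)}n .
\]
Applying this to $n=p,p^2,\dots$ shows that each $\delta_q$ is piecewise linear. A direction $w$ over $v$ has $n_w=n/N(v)$, so $-\partial_w\log\mathfrak d=\partial_v\Delta/N(v)$. Summing (\ref{RH}) over all $y$ gives the genus formula.

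The numbers $N$ are multiplicative in the coprime factors $n_0$ and $n/n_0$, and the formulas for $n_0$ are the usual tame ones. If $X_q$ splits along $v$, then $\delta_q=0$ along $v$. Conversely, suppose that $\delta_q=0$ along $v$. Over a small annulus in this direction, $X_q$ is a union of annuli of some degree $p^j$. The residue maps on their skeleta are $t\mapsto t^{p^j}$, so $j=0$ by Lemma \ref{Residue}. This gives $N(v)$. Finally, if $X_q$ splits along every $v$, then $C_q(\xi)\to\mathbf P^1_k$ is \'etale and hence trivial. This gives $N(\xi)$.
\end{proof}

\subsection{Comparing two coverings}

A congruence controls $f'/f$, whereas the covering depends on $\log f$. Integrating a power series introduces unbounded denominators. The next lemma shows that in our situation the loss is bounded in terms of $d$ alone.

\begin{lemma}\label{Primitive}
Let $e=\lfloor\log_p2d\rfloor$. For $j=1,\dots,d$, let $\beta_j,\beta_j^*\in L$ satisfy $|\beta_j|\le1$ and $|\beta_j-\beta_j^*|\le|p|$. Set
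\[
H=\prod_j\Big(\frac{1-\beta_j^*t}{1-\beta_jt}\Big)^{m_j}.
\]
Then $\|\log H\|_1\le|p|^{-e-1}\|H'/H\|_1$.
\end{lemma}

\begin{proof}
Let $S$ be the set of all $\beta_j$ and $\beta^*_j$. For a function $\phi$ on $S$, put
\[
\Lambda(\phi)=\sum_jm_j\big(\phi(\beta_j^*)-\phi(\beta_j)\big).
\]
Up to sign, the coefficients of $H'/H$ are the $\Lambda(x^i)$ and those of $\log H$ are the $\Lambda(x^i/i)$, for $i\geq1$. Since $\Lambda(1)=0$, we have $|\Lambda(P)|\le\|P\|_1\|H'/H\|_1$ for every polynomial $P$.

Let $\rho=|p|^{1/(2d)}$, and cover $S$ by disjoint open disks $D$ of radius $\rho$, with centers $x_D$. Each pair $\beta_j,\beta_j^*$ lies in one disk, so $\Lambda$ kills every function that is constant on each $D$. Fix $i$, and let $\phi$ be equal to $(x^i-x_D^i)/i$ on $D$. Then $\Lambda(\phi)=\Lambda(x^i/i)$.

The coefficient of $(x-x_D)^s$ in $\phi$ is $s^{-1}\binom{i-1}{s-1}x_D^{i-s}$. We have $\rho^s/|s|\le|p|^{-e}$ for all $s\geq1$, because $p^j/(2d)\ge j-e$ for all $j\geq0$. This coefficient is thus at most $|p|^{-e}\rho^{-s}$ in absolute value.

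It follows that every divided difference of $\phi$ of order $s$ is bounded by $|p|^{-e}\rho^{-s}$. For points in a single disk, this comes from the Taylor expansion. Otherwise two of the points are at distance at least $\rho$, and we apply the recursion for divided differences to this pair and use induction on $s$.

Since $S$ has at most $2d$ elements, Newton's interpolation formula gives a polynomial $P$ that agrees with $\phi$ on $S$ and satisfies $\|P\|_1\le|p|^{-e}\rho^{-2d}=|p|^{-e-1}$. As $\Lambda(x^i/i)=\Lambda(P)$, the lemma follows.
\end{proof}

We can now prove the first main theorem.

\begin{proof}[Proof of Theorem \ref{Main1}]
Let $c=\lfloor\log_p2d\rfloor+3$, and take $\psi$ as in (\ref{Riso}). Fix a type-$2$ point $\xi=\mathbf B(b,r)$. After scaling the variable in both $f$ and $g$, we can assume that $r=1$. By (\ref{Riso}), the map $\psi$ and the translation $x\mapsto x+\psi(b)-b$ agree on $\xi$ and on its tangent directions. After translating $g$, we can thus assume that $\psi$ fixes $b$, $\xi$ and these directions. For a generic point $a$ of $\xi$, we then have
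\begin{equation}\label{Close}
|\theta^*-\theta|\le|p|^c|\theta-b|\le|p|^c|\theta-a|\qquad\text{for all }\theta\in\Theta(f).
\end{equation}

\emph{Step 1: the quotient $h=g/f$.} Write $f'/f=\kappa\prod(x-\theta)^{o(\theta)}$ and $g'/g=\kappa^*\prod(x-\theta^*)^{o(\theta)}$. The residues at $\alpha_1$ and $\alpha_1^*$ are both $m_1$, so $\kappa^*/\kappa\in1+p^cR$. On the generic disk, $|f'/f|$ is constant and equal to $\omega=\omega(\xi)$. By (\ref{Close}), the quotient of $g'/g$ by $f'/f$ is congruent to $1$ modulo $p^c$ on this disk. So $|g'/g|=\omega$ and $|h'/h|\le|p|^c\omega$ there.

Again by (\ref{Close}), Lemma \ref{Primitive} applies to $H=h(a+t)/h(a)$. Since $\log H$ has no constant term, it gives
\begin{equation}\label{LogBound}
\|\log H\|_\rho\le|p|^2\rho\,\omega\qquad\text{for }\rho\le1 .
\end{equation}

\emph{Step 2: the depths agree.} Let $\rho\le1$, and suppose that $f$ or $g$ is a $q$-th power on $|x-a|<\rho$. The linear coefficient of the root shows that $\rho\,\omega\le|q|$. By (\ref{LogBound}), we get $\|q^{-1}\log H\|_\rho\le|p|^2$, so $h$ is a $q$-th power on this disk. Hence both $f$ and $g$ are. This shows that $f$ and $g$ have the same $\delta_q(\xi)$ for all $q$.

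\emph{Step 3: the residue coverings agree.} Let $q=q(\xi)$. Then $\omega\le|q|$, so $\|H-1\|_1\le|p^2q|$. Choose $b'\in K$ in a residue class of $\xi$ that contains no zero or pole of $h$, and put $u=h/h(b')-1$. If $u\neq0$, then its scaled reduction at $\xi$ vanishes at $\bar b'$, so this reduction is not constant. Therefore
\[
|u(\xi)|=\|u(a+t)-u(a)\|_1=\|H-1\|_1\le|p^2q| .
\]
It follows that $h$ is an $n_0q$-th power in the completed residue field of $\xi$. The curves $C_{n_0q}(\xi)$ for $f$ and $g$ are thus equivariantly isomorphic over $\mathbf P^1_k$. By Lemma \ref{Residue}, so are the curves $C_n(\xi)$.

\emph{Step 4: gluing.} We return to the original $f$ and $g$. For every $\xi$ we have found a $\mu_n$-equivariant isomorphism from $C_n(\xi)$ for $f$ to $C_n(\psi(\xi))$ for $g$, compatible with $\psi$ on tangent directions. In particular, $\psi$ matches the functions $N$. Choose $\Gamma$ so large that the preimages of $\Gamma$ and $\psi(\Gamma)$ are skeleta of $X_n(f)$ and $X_n(g)$. Corresponding edges then have the same lengths.

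The edges over an edge $\xi\xi'$ of $\Gamma$ give an equivariant bijection from a $\mu_n$-orbit in $C_n(\xi)$ to one in $C_n(\xi')$. Any two such bijections differ by an element of $\mu_n$. We can therefore make our isomorphisms compatible with these edges by composing the one at $\xi'$ with this element. Since $\Gamma$ is a tree, we can do this for one edge after another, moving away from a fixed vertex. The result is an isomorphism of metrized complexes.
\end{proof}

\subsection{Valuations and leading terms}

\begin{proof}[Proof of Theorem \ref{Main2}(1) and (2)]
Part (1) follows from Proposition \ref{Separation}(1) and Theorem \ref{Main1}.

Now let $p>d$, let $q>1$ and let $|\pi|=|p|^{1/(p-1)}$. We claim that
\begin{equation}\label{LargeP}
\delta_q=\max\big(0,\log(\omega/|q\pi|)\big).
\end{equation}
Let $a$ be a generic point of $\xi=\mathbf B(b,r)$, and write $F_a=1+\sum_{i=1}^dc_it^i$. The derivative $f'$ has no zeros on the generic disk, and the integers $i\le d$ are units. Hence $|c_i|r^i\le|c_1|r=\omega(\xi)\le1$.

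The series $(1+z)^{1/q}$ has radius of convergence $|q\pi|$, and it has norm $1$ at this radius. If $\omega(\xi)\le|q\pi|$, then $\delta_q(\xi)=0$. Otherwise $\rho=|q\pi/c_1|$ is less than $r$, and $F_a=(1+c_1t)(1+u)$ with $\|u\|_\rho\le|q\pi|\rho/r<|q\pi|$. The second factor has a $q$-th root beyond the radius $\rho$, so $\rho_q(a)=\rho$. This proves (\ref{LargeP}).

Suppose that the critical invariants of $f$ and $g$ have the same valuations. By Proposition \ref{Separation}(2) and Lemma \ref{Matching}, an isometry $\psi$ of $K$ matches their roots and critical points. It then matches the functions $\omega$ and the numbers $m_v$, and by (\ref{LargeP}) it matches all $\delta_q$. We conclude by Proposition \ref{Skeleton} and (\ref{Graph}).
\end{proof}

For part (3), we construct components of large genus whose existence depends on the residue of a unit. We first bound the genera that can occur.

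\begin{lemma}\label{GenusBounds}
Let $f$ be separable of degree $d$ and let $n$ be a power of $p$. Write $q(\xi)/N(\xi)=p^j$. If $j=0$, then $g(\xi)=0$. Otherwise
\[
(p^j-p^{j-1})(p^{j-1}-1)\le2g(\xi)\le p^j(d-1).
\]
In particular, $2g(\xi)\le p^2(p-1)$ if $d=p$.
\end{lemma}

\begin{proof}
Let $q=q(\xi)$. By Lemma \ref{Residue}, the curve $C_q(\xi)$ has $N(\xi)$ components of genus $g(\xi)$, each a cyclic covering of $\mathbf P^1_k$ of degree $p^j$. The upper bound follows from $2N(\xi)g(\xi)\le2g(X_q)\le q(d-1)$.

Such a covering is totally ramified at some point. Its upper breaks there satisfy $u_1\ge1$ and $u_{i+1}\ge pu_i$. The faithful characters then give the lower bound by the conductor--discriminant formula. For $d=p$, the two bounds force $j\le2$.
\end{proof}

Let $\zeta$ be a primitive $p^2$-th root of unity, and set $\pi_1=\zeta-1$ and $\pi_0=\zeta^p-1$. The series
\[
E(w)=\exp(\pi_1w+\pi_0w^p/p)
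\]
is the quotient of the Artin--Hasse series in $\zeta w$ by the one in $w$, so it is integral. Its $p$-th power $\exp(p\pi_1w)\exp(\pi_0w^p)$ is not overconvergent.

\begin{lemma}\label{Resonance}
Let $Q\ge p^5$ and $F=1+Q(Aw+Bw^p)$ with $A,B\in K$.
\begin{enumerate}
\item If $|A|\le1$ and $|pB|\le1$, then $F^{1/Q}/\exp(Aw+Bw^p)$ is overconvergent.
\item If $F^{1/Q}$ is integral and $F^{p/Q}$ is not overconvergent, then $A\neq 0$ and $pB/A^p$ is a unit with the same residue as $\pi_0/\pi_1^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The logarithm of the quotient in (1) is $\sum_{i\ge2}\pm Q^{i-1}(Aw+Bw^p)^i/i$. Its $i$-th term has norm at most $|p|^i$ at radius $1$. The sum therefore has norm at most $|p|$ at a slightly larger radius, which proves (1).

In (2), the logarithmic derivative of $F^{1/Q}$ has coefficients in $R$, so $|A|\le1$ and $|pB|\le1$. By (1), the series
\[
u=\exp(Aw+Bw^p)=E(zw)\exp(B'w^p),\qquad z=A/\pi_1,\quad B'=B-\pi_0z^p/p,
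\]
is integral, and $u^p$ is not overconvergent. Note that if $\exp(B''w^p)$ is integral, then $|B''|\le|\pi_0|$ and its $p$-th power is overconvergent.

Suppose that $|z|>1$. Then $u(w/z)=E(w)\exp(B'z^{-p}w^p)$ is overconvergent. Its second factor is integral, so $E^p$ would be overconvergent, which is false. Hence $|z|\le1$. Now $\exp(B'w^p)$ is integral, so $|B'|\le|\pi_0|$. If $|z|<1$, then $u^p$ is overconvergent. Thus $|z|=1$, and $pB/A^p\equiv\pi_0/\pi_1^p$ modulo $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}(3)]
Let $n=p^l$ with $l$ large. Choose $\lambda$ with $\lambda^p=n\pi_0/p$, put $b=n\pi_1/\lambda$, and let $\eta\in R^\times$ have residue different from $1$. We compare the separable polynomials
\[
f_b=x^{pm}+bx^m+1\qquad\text{and}\qquad f_{\eta b}=x^{pm}+\eta bx^m+1 .
\]
As $l\to\infty$, we have $b\to0$. Any given finite set of polynomials in the coefficients therefore has the same valuations at $f_b$ and $f_{\eta b}$ for large $l$. Call a point of $X_n^{\mathrm{an}}$ \emph{large} if twice its genus exceeds $p(d-1)$. We show that the two curves have different numbers of large points.

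\emph{The curve $X_n(f_b)$.} With $x^m=\lambda w$, we have $f_b=F(w)=1+n(\pi_1w+\pi_0w^p/p)$. By Lemma \ref{Resonance}(1), the series $F^{1/n}$ is $E$ times an overconvergent series. For $|a|\le1$, the expansion of $E$ around $a$, normalized to have constant term $1$, is
\[
E(t)\exp\Big(\pi_0\,\frac{(a+t)^p-a^p-t^p}{p}\Big).
\]
This is integral. So $y^n=F(w)$ has depth zero at the Gauss point of the $w$-line, and its residue covering there is \'etale over $\mathbf A^1_k$.

The series $E^{p^2}$ is overconvergent, so $F$ is an $(n/p^2)$-th power at the Gauss point. It is not an $(n/p)$-th power there. Otherwise $\delta_{n/p}$ would vanish at a slightly larger disk, and $E^p$ would be overconvergent by Remark \ref{Transfer}. The residue covering thus has $p^{l-2}$ components of degree $p^2$. They are totally ramified at $\infty$, with upper breaks at least $1$ and $p$.

Pulling back to the $x$-line multiplies the breaks by $m$. We obtain $p^{l-2}$ points of $X_n(f_b)^{\mathrm{an}}$ with
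\[
2g\ge(p-1)(m-1)+(p^2-p)(pm-1)>p(d-1).
\]

\emph{The curve $X_n(f_{\eta b})$.} Suppose that the points over $\xi$ are large, and let $Q=q(\xi)$. By Lemma \ref{GenusBounds}, we have $Q/N(\xi)\ge p^2$. Away from the path from $0$ to $\infty$, the map $x\mapsto u=x^m$ is a local isomorphism. The residue curves there are those of $y^n=u^p+\eta bu+1$, so they satisfy $2g\le p^2(p-1)\le p(d-1)$. Hence $\xi=\mathbf B(0,r)$ for some $r$. If $r\ge1$, then $\omega(\xi)=|p|$, and Remark \ref{Transfer} gives $Q\le p$. So $r<1$.

Choose $\lambda'$ with $|\lambda'|=r^m$ and put $x^m=\lambda'w$. Then $f_{\eta b}=F(w)=1+Q(Aw+Bw^p)$ with $A=\eta b\lambda'/Q$ and $B=\lambda'^p/Q$. The series $F^{1/Q}$ is integral by Remark \ref{Transfer}. The series $F^{p/Q}$ is not overconvergent, because $N(\xi)<Q/p$. On the other hand,
\[
\frac{pB}{A^p}=\Big(\frac Qn\Big)^{p-1}\eta^{-p}\,\frac{\pi_0}{\pi_1^p}
\]
is never a unit with the same residue as $\pi_0/\pi_1^p$. By Lemma \ref{Resonance}(2), we must have $Q\le p^4$.

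By Lemma \ref{Residue}, the large points now map injectively to points of positive genus of $X_{p^4}(f_{\eta b})^{\mathrm{an}}$. There are at most $p^4d$ of those. For large $l$ this is less than $p^{l-2}$, so the two weighted graphs differ.
\end{proof}

\begin{rem}\label{RootsAlone}
The roots of $f_b$ and $f_{\eta b}$ both converge to those of $x^d+1$. So Theorem \ref{Main1} is false at every level if the critical points are left out.
\end{rem}

\section{Closed formulas and explicit examples}\label{Sec4}

In this section we compute the functions $\delta_q$ and the curves $C_n(\xi)$ from the roots of $f$. Together with Section \ref{SecReconstruct}, this describes the reduction of $X_n$ for every $n$. Throughout, $q=p^l>1$ and $\zeta$ is a primitive $q$-th root of unity. The ghost components $\zeta^{p^s}-1$ of $[\zeta]-1$ are nonzero, so $[\zeta]-1$ is invertible in $W_l(L)$.

\subsection{The splitting radius}

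\begin{prop}\label{Criterion}
Let $\mathcal O$ be the valuation ring of $L$, and let $\gamma_1,\dots,\gamma_d\in\mathcal O$. The $q$-th root of $F=\prod_j(1-\gamma_j^qt)^{m_j}$ is integral if and only if
\[
\sum_jm_j[\gamma_j]^i\in([\zeta]-1)W_l(\mathcal O)
\]
for all $i\ge1$. It suffices to check this for $i\le d$.
\end{prop}

\begin{proof}
Both conditions are unchanged when $L$ is enlarged, so we assume that $L$ is spherically complete. The $p$-typical decomposition of the big Witt vectors is a group isomorphism
\[
1+t\mathcal O[[t]]\simeq\prod_{p\nmid i}W(\mathcal O),\qquad1-\beta t\mapsto([\beta]^i)_i .
\]
So $F^{1/q}$ is integral exactly when $\sum_jm_j[\gamma_j^q]^i\in qW(\mathcal O)$ for all $i$ prime to $p$. Applying Frobenius, we can allow all $i\ge1$.

Let $A_{\inf}=W(\mathcal O^\flat)$, and write elements of $\mathcal O^\flat$ as compatible systems $x=(x^{(0)},x^{(1)},\dots)$ of $p$-power roots. Choose $\epsilon$ with $\epsilon^{(l)}=\zeta$ and put $\mu=[\epsilon]-1$. We use two facts from \cite[Section 3]{BMS}, see Example 3.16 and Lemma 3.23 there.
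\begin{itemize}
\item There is a surjection $A_{\inf}\to W(\mathcal O)$ with $[x]\mapsto[x^{(0)}]$, whose kernel is generated by $\mu$. Surjectivity uses spherical completeness.
\item There is a surjection $A_{\inf}\to W_l(\mathcal O)$ with $[x]\mapsto[x^{(l)}]$, whose kernel is generated by $1+[\epsilon]+\dots+[\epsilon]^{q-1}$.
\end{itemize}
The last element is congruent to $q$ modulo $\mu$. We obtain ring isomorphisms
\[
W(\mathcal O)/q\simeq A_{\inf}/(\mu,q)\simeq W_l(\mathcal O)/([\zeta]-1)
\]
that send $[\gamma^q]$ to $[\gamma]$. This proves the equivalence.

The power sums satisfy the linear recurrence with characteristic polynomial $\prod_j(X-[\gamma_j])$. If the first $d$ of them lie in an ideal, then all of them do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main3}]
We can enlarge $L$ so that every positive real number is an absolute value. Let $\lambda\in L^\times$. We have $|\lambda|^q\le\rho_q(a)$ exactly when $F_a(\lambda^qt)^{1/q}$ is integral. This requires $|\lambda\gamma_j|\le1$ for all $j$, that is, $|\lambda|^q\le|\alpha_j-a|$. Given this, Proposition \ref{Criterion} makes it equivalent to $[\lambda]^iT_i\in W_l(\mathcal O)$ for $i\le d$. The components of this vector are $\lambda^{ip^s}T_{i,s}$, and the formula follows.
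\end{proof}

\subsection{The components of the reduction}

Let $\xi$ be a type-$2$ point, and choose the coordinate $x$ so that $\xi=\mathbf B(0,1)$. For a finite direction $v$, choose $b_v\in K$ in this direction and set $z_v=1/(x-b_v)$ and $\beta_j=\alpha_j-b_v$ for the roots $\alpha_j$ in $v$. For the direction $v=\infty$, set $z_v=x$ and $\beta_j=1/\alpha_j$. In all cases $|\beta_j|<1$. We define
\[
T_{v,i}=\frac{\sum_{\alpha_j\in v}m_j[\beta_j^{1/q}]^i}{[\zeta]-1}\in W_l(K).
\]
We write $\mathrm{Fr}$ for the map that raises every component of a Witt vector to the $p$-th power.

\begin{prop}\label{Components}
We have $\delta_q(\xi)=0$ if and only if $q\mid m_v$ and $T_{v,i}\in W_l(R)$ for all $v$ and all $i\le d$. In this case $C_q(\xi)$ is the Artin--Schreier--Witt covering
\[
\mathrm{Fr}(\mathbf w)-\mathbf w=\sum_v\ \sum_{i\le d,\ p\nmid i}\frac1i\,\mathrm{Fr}^l(\overline T_{v,i})\,[\bar z_v]^i .
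\]
\end{prop}

Take $q=q(\xi)$ and adjoin an $n_0$-th root of the scaled reduction of $f$. This gives $C_{n_0q}(\xi)$, and hence $C_n(\xi)$ by Lemma \ref{Residue}.

\begin{proof}
Put $F_v(z)=\prod_{\alpha_j\in v}(1-\beta_jz)^{m_j}$. Up to a constant, we have
\[
f=\prod_{v\ne\infty}(x-b_v)^{m_v}\prod_vF_v(z_v).
\]

Suppose that $\delta_q(\xi)=0$. Let $a$ be a generic point, let $\gamma_j^q=(\alpha_j-a)^{-1}$, and let $\mathcal A$ be the local ring $W_l(\mathcal O)/([\zeta]-1)$. By Proposition \ref{Criterion}, we have $\sum_jm_jP([\gamma_j])=0$ for every $P\in X\mathcal A[X]$. Consider the polynomials $\prod_{\alpha_j\in v}(X-[\gamma_j])$, with an extra factor $X$ for $v=\infty$. Their reductions are coprime, so they are pairwise comaximal.

By the Chinese remainder theorem, $\sum_{\alpha_j\in v}m_j[\gamma_j]^i=0$ in $\mathcal A$ for each finite $v$ and all $i\ge0$. The same then holds for $v=\infty$ and $i\ge1$. The case $i=0$ gives $q\mid m_v$. The other cases show that each $F_v(z_v)$ has depth zero at $\xi$. By Remark \ref{Transfer}, the series $F_v^{1/q}$ is integral, so all $T_{v,i}$ lie in $W_l(R)$.

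Conversely, assume the stated conditions. It suffices to identify the torsor of $q$-th roots of each $F_v$ on the closed unit disk. The recurrence for the power sums has coefficients that reduce to zero. So all $T_{v,i}$ are integral, and $\overline T_{v,i}=0$ for $i>d$. They also tend to zero.

For a Witt vector $\mathbf u$ with ghost components $\mathbf u^{(j)}$, set
\[
\mathbf e(\mathbf u)=\exp\Big(\sum_{j<l}p^{l-j}(\zeta^{p^j}-1)\,\mathbf u^{(j)}\Big).
\]
This is a homomorphism from the unit polydisk of $W_l$ to $\mathbf G_m$. Comparing logarithms gives
\begin{equation}\label{Factor}
F_v(s^q)=\prod_{\alpha_j\in v}(1-\beta_j^{1/q}s)^{qm_j}\cdot\mathbf e(\mathbf u_v),\qquad\mathbf u_v=\sum_{p\nmid i}\frac1iT_{v,i}[s]^i .
\end{equation}
Indeed, $\log\mathbf e(\mathbf u_v)=q\sum_{q\nmid r}\sigma_rs^r/r$ with $\sigma_r=\sum_{\alpha_j\in v}m_j\beta_j^{r/q}$.

The map $\mathbf w\mapsto\mathrm{Fr}(\mathbf w)-\mathbf w$ of the polydisk lifts the Lang isogeny, so it is a connected \'etale covering with group $\mathbf Z/q\mathbf Z$. We claim that it is the torsor of $q$-th roots of $\mathbf e$. For $0\le j<l$, let
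\[
E_j(T)=\exp\Big(\sum_{i<l-j}(\zeta^{p^{i+j}}-1)T^{p^i}/p^i\Big).
\]
Then $\mathbf e(\mathrm{Fr}(\mathbf w)-\mathbf w)$ is the $q$-th power of $\prod_jE_j(w_j^p)/E_j(w_j)$. Each series $E_j(T^p)/E_j(T)$ has radius of convergence greater than $1$, by \cite{Mat} for odd $p$ and by \cite[Section 2]{Pul} in general. The torsor therefore comes from a homomorphism $\mathbf Z/q\mathbf Z\to\mu_q$.

On the last coordinate axis, the Lang covering has monodromy $p^{l-1}\mathbf Z/q\mathbf Z$. The torsor is nontrivial there, because $\mathbf e^{1/q}=E_{l-1}$ does not converge on the closed unit disk. So the homomorphism is an isomorphism, which proves the claim.

By (\ref{Factor}), after the substitution $z=s^q$ the torsor of $F_v$ has \'etale reduction, with class $\overline{\mathbf u}_v$. The same holds before the substitution. To see this, let $a$ be a generic point of the unit $z$-disk, and let $F_v(a+t)/F_v(a)=\prod(1-\beta'_jt)^{m_j}$, where $\beta'_j=\beta_j/(1-a\beta_j)$. The series $F_v^{1/q}(a+t)/F_v^{1/q}(a)$ is integral for every $|a|<1$. Its coefficients are analytic functions of $a$ on the closed unit disk, so it is also integral at the generic point. Thus $F_v$ has depth zero, and $\delta_q(\xi)=0$.

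Finally, the extension $k(s)/k(z)$ is purely inseparable, so it does not change Artin--Schreier--Witt classes. The class of $\overline{\mathbf u}_v$ equals that of $\mathrm{Fr}^l(\overline{\mathbf u}_v)$, which is the $v$-th summand in the statement. Adding over $v$ finishes the proof.
\end{proof}

\begin{exa}
Let $p=n=2$ and let $f$ be a monic separable cubic. In this case the invariants of \cite{Hel} do not give the reduction type. Let $e_1,e_2,e_3$ be the elementary symmetric functions of $\gamma_1,\gamma_2,\gamma_3\in\mathcal O$. Proposition \ref{Criterion} asks that $e_1,e_3\in2\mathcal O$. Write $\prod_j(1-\gamma_j^2t)=1+c_1t+c_2t^2+c_3t^3$. Then
\[
c_3=-e_3^2,\qquad c_1^2-4c_2=e_1^4-4e_1^2e_2+8e_1e_3 .
\]
The conditions, together with the integrality of the $\gamma_j$, become $c_2\in\mathcal O$, $c_3\in4\mathcal O$ and $c_1^2-4c_2\in16\mathcal O$. Hence
\[
\frac1{\rho_2}=\max\Big(\Big|\frac{f''}{2f}\Big|^{1/2},\ \Big|\frac1{4f}\Big|^{1/3},\ \Big|\frac{2ff''-f'^2}{16f^2}\Big|^{1/2}\Big).
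\]
The numerator $2ff''-f'^2$ is the third division polynomial of the elliptic curve.
\end{exa}

\begin{exa}
Let $p=2$, $n=4$ and $\zeta^2=-1$. Let $\gamma_1,\gamma_2$ be the roots of $X^2-(\zeta-1)X+(1-\zeta)$, and put
\[
f=(1-\gamma_1^4x)(1-\gamma_2^4x)=1-4(1+\zeta)x-4x^2 .
\]
At $\xi=\mathbf B(0,1)$, both roots lie in the direction $\infty$. The vector $[\gamma_1]+[\gamma_2]$ has ghost components $(\zeta-1,-2)$, so it equals $[\zeta]-1$ and $T_{\infty,1}=1$. In Witt coordinates we have $T_{\infty,2}=([\zeta]-1)-(-2,\zeta-2)$, which is integral. By Proposition \ref{Components}, the residue curve is $\mathrm{Fr}(\mathbf w)-\mathbf w=[x]$ in $W_2$. It has upper breaks $1$ and $2$, hence genus $1$. The genus one curve $y^4=f(x)$ thus has good reduction.
\end{exa}

\end{document}
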